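\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}[1]{\textup{(P$_{#1}$)}}
\newcommand{\cE}[1]{\textup{(E$_{#1}$)}}
\newcommand{\cG}[1]{\textup{(G$_{#1}$)}}

\title[Equations with an arbitrary heat capacity]{Well-posedness for parabolic equations with an arbitrary heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $W^{1,p}$ estimates for the Cauchy--Dirichlet problem for $\beta(x)u_t-\dv(\bA\nabla u)=\dv F$, where $\beta\ge0$ is only locally integrable. No Muckenhoupt, doubling, positivity or oscillation condition is imposed on $\beta$. For symmetric time-independent $\bA$, and within the range of the elliptic estimate, we characterize the critical exponent by a gradient bound for the gauge functions of interior balls. For $p>n$ this bound is necessary and sufficient. We extend the estimates to time-dependent $\bA$, compute the critical exponent of every $A_\infty$ weight, and treat a class of heat capacities that vanish on open sets. Two examples show that the equivalence fails at $p=n\ge3$, and that merely measurable dependence of $\bA$ on time can destroy the estimate for any given $p\ne2$.
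\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem settings and motivations}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and put $\Omega_T=\Omega\times(0,T)$. We are concerned with $L^p$ bounds for the gradient of the solution of
\begin{equation}\label{main}
\left\{\begin{aligned}
\beta(x)u_t-\dv(\bA(x,t)\nabla u)&=\dv F&&\text{in }\Omega_T,\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
\beta u&=0&&\text{on }\Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
The conductivity $\bA$ is a real measurable matrix such that, for some $\nu\in(0,1)$,
\begin{equation}\label{ellip}
\nu|\xi|^2\le\bA\xi\cdot\xi\quad(\xi\in\R^n),\qquad|\bA|\le\nu^{-1}.
\end{equation}
The only standing assumption on the heat capacity is $0\le\beta\in L^1_{\rm loc}(\Omega)$.

Write $(f)_E=\fint_Ef$ and $\beta(E)=\int_E\beta$. Our starting point is the following result.

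\begin{theorem}[Fang and Phan {\cite[Theorem 1.1]{FP}}]\label{FP}
Let $1<p<\infty$ and $\partial\Omega\in C^1$. Suppose that \eqref{ellip} holds and that $\beta$ is a weight on $\R^n$ with
\begin{equation}\label{FP1}
[\beta^{-1}]_{A_{1+2/n}}\le M_0.
\end{equation}
There is $\delta=\delta(n,\nu,p,M_0)>0$ with the following property. Suppose that
\begin{equation}\label{FP2}
\frac1{\beta(B)}\int_B\frac{|\beta-(\beta)_B|^2}{\beta}\,dx+\fint_{Q\cap\Omega_T}|\bA-(\bA)_{B\cap\Omega}(t)|^2\,dxdt\le\delta^2
\end{equation}
for $B=B_r(x_0)$ and $Q=B\times(t_0-r^2(\beta^{n/2})_B^{2/n},t_0]$, whenever $(x_0,t_0)\in\Omega_T$ and $r$ is below a fixed radius. Then \eqref{main} is uniquely solvable for $F\in L^p(\Omega_T)^n$, and
\begin{equation}\label{FPest}
\|u\|_{L^p((0,T),W^{1,p}(\Omega))}+\|\beta u_t\|_{L^p((0,T),W^{-1,p}(\Omega))}\le N\|F\|_{L^p(\Omega_T)}.
\end{equation}
\end{theorem}

These hypotheses force $\beta$ to be doubling and almost constant, in the mean, on every small ball. They exclude a large jump between two materials, a zero of infinite order, and a vacuum region, where the equation becomes elliptic. The purpose of this paper is to find out for which $\beta\ge0$ the estimate \eqref{FPest} holds.

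\subsection{Main results}
Let $\V=H^1_0(\Omega)\cap L^2(\Omega,\beta)$. A weak solution of \eqref{main} is a function $u\in L^2((0,T),\V)$ such that
\[
\int_{\Omega_T}\big(-\beta u\varphi_t+(\bA\nabla u+F)\cdot\nabla\varphi\big)\,dxdt=0\qquad\text{for all }\varphi\in C_0^\infty(\Omega\times[0,T)).
\]
There is exactly one for each $F\in L^2(\Omega_T)^n$. We say that \cP{p} holds if
\[
\|\nabla u\|_{L^p(\Omega_T)}\le N\|F\|_{L^p(\Omega_T)}\qquad\text{for all }F\in(L^2\cap L^p)(\Omega_T)^n.
\]
By the equation, this is equivalent to \eqref{FPest}. For $p\ge2$ it gives unique solvability for all $F\in L^p$. For $p<2$ it says that the solution map extends continuously to $L^p$, which is how we understand well-posedness in that range.

Suppose now that $\bA=\bA(x)$ is symmetric, and put $L=-\dv(\bA\nabla)$. For $p>2$ we use two elliptic conditions.

\smallskip
\noindent\cE{p} \emph{If $v\in H^1_0(\Omega)$ and $Lv=\dv F$, then $\|\nabla v\|_{L^p(\Omega)}\le N_0\|F\|_{L^p(\Omega)}$.}

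\smallskip
\noindent\cG{p} \emph{There are $K,R_0>0$ and $\lambda_0\ge0$ such that, whenever $\lambda>\lambda_0$, $r<R_0$ and $B_{4r}(x_0)\subset\Omega$, the solution of}
\[
Lw+\lambda\beta w=0\ \text{ in }B_{2r}(x_0),\qquad w=1\ \text{ on }\partial B_{2r}(x_0)
\]
\emph{satisfies}
\[
\Big(\fint_{B_r(x_0)}|\nabla w|^p\,dx\Big)^{1/p}\le\frac Kr.
\]

Condition \cE{p} does not involve $\beta$. It always holds for some $p>2$ \cite{Me,JK}. It holds for a given $p$ if $\partial\Omega\in C^1$ and $\bA$ has small mean oscillation on small balls \cite{BW}. The function $w$ in \cG{p} is called the gauge of the ball. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $0\le\beta\in L^1_{\rm loc}(\Omega)$. Let $\bA=\bA(x)$ be symmetric and satisfy \eqref{ellip} and \cE{p_0}, and let $2<p<p_0$.
\begin{itemize}
\item[(i)] If \cP{p} holds for some $T>0$, then \cG{p} holds. If the constant in \cP{p} is independent of $T$, one can take $\lambda_0=0$.
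\item[(ii)] If \cG{p} holds, then for all $q\in(p',p)$, $s\in(1,\infty)$ and $T>0$,
\[
\|\nabla u\|_{L^s((0,T),L^q(\Omega))}\le Ne^{\lambda_0T}\|F\|_{L^s((0,T),L^q(\Omega))},
\]
where $N=N(n,\nu,p,q,s,\Omega,N_0,K,R_0)$. In particular \cP{q} holds.
\item[(iii)] If $p>n$, then \cG{p} implies \cG{p+\epsilon} for some $\epsilon>0$, with the same $\lambda_0$. Hence \cP{p}, \cP{p'} and \cG{p} are equivalent.
\end{itemize}
\end{theorem}

Below $p_0$, the critical exponent of \eqref{main} is thus the supremum of the $p$ for which \cG{p} holds. In the plane, (iii) decides every exponent in $(p_0',p_0)$. Only interior balls enter \cG{p}, so nothing further is required of $\beta$ at $\partial\Omega$.

We turn to conductivities that depend on time.

\begin{theorem}\label{thm-time}
Let $0\le\beta\in L^1_{\rm loc}(\Omega)$, and let $\bA(x,t)$ satisfy \eqref{ellip}.
\begin{itemize}
\item[(i)] For $2<q<p$ there is $\delta=\delta(n,\nu,p,q,\Omega,N_0,K,R_0)>0$ such that \cP{q} and \cP{q'} hold whenever
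\[
|\bA(x,t)-a(t)\bA_i(x)|\le\delta\qquad\text{for }t_{i-1}<t<t_i,\quad i=1,\dots,m.
\]
Here $0=t_0<\dots<t_m=T$ is any partition, $a:(0,T)\to[\nu,\nu^{-1}]$ is measurable, and each $\bA_i$ is symmetric and satisfies \eqref{ellip}, \cE{p} and \cG{p} with constants $N_0,K,R_0$.
\item[(ii)] If the identity matrix satisfies \cG{p} for some $p>2$, then \cP{q} holds for all $q$ in a neighborhood of $2$, with no further condition on $\bA$.
\end{itemize}
\end{theorem}

The regularity in time in (i) is needed only where $\beta$ is rough. The next statement uses \cite{FP}. It reduces to Theorem \ref{FP} for $\eta=0$, and to Theorem \ref{thm-time} for $\eta=1$.

\begin{corollary}\label{cor-glue}
Let $q>2$, and let $\eta\in C^\infty(\R^n)$ with $\nabla\eta$ compactly supported in $\Omega$. Suppose that near $\supp(1-\eta)$ the pair $(\beta,\bA)$ agrees with a pair for which Theorem \ref{FP} gives \cP{q}, and that near $\supp\eta$ it agrees with a pair for which Theorem \ref{thm-time} gives \cP{q}. Then $(\beta,\bA)$ satisfies \cP{q}.
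\end{corollary}

The next two theorems make \cG{p} explicit. First suppose that, for some $\kappa>1$,
\begin{equation}\label{Ainf}
(\beta)_B\,\big(\beta^{-1/(\kappa-1)}\big)_B^{\kappa-1}\le M_0\qquad\text{for all balls $B$ with }2B\subset\Omega.
\end{equation}
Put
\[
\tau(x,\rho)=\rho^2(\beta)_{B_\rho(x)},\qquad \cT(x,\rho,r)=\int_\rho^r\tau(x,s)\frac{ds}s,\qquad D_{\rho,r}(x)=\frac{r\,\tau(x,\rho)}{\rho\,\cT(x,\rho,r)}.
\]
Let $p_\beta$ be the supremum of those $p\ge1$ for which $\fint_{B_r(x_0)}D_{\rho,r}^p\,dx$ is bounded uniformly over all sufficiently small $r$, all $\rho\le r/2$, and all $B_{16r}(x_0)\subset\Omega$.

\begin{theorem}\label{thm-Ainf}
Let $\bA$ and $p$ be as in Theorem \ref{thm-main}, and assume \eqref{Ainf}.
\begin{itemize}
\item[(i)] If $p<p_\beta$, then \cG{p} holds with $\lambda_0=0$, and \cP{p} holds with a constant independent of $T$.
\item[(ii)] If $p>p_\beta$, or if $p=p_\beta>n$, there is no such constant. If in addition $\beta\in L^s(\Omega)$ for some $s>n/2$, then \cP{p} fails for every $T$.
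\item[(iii)] If $s>1$ and $(\beta^s)_B^{1/s}\le M_1(\beta)_B$ whenever $4B\subset\Omega$, then $p_\beta\ge2s$ and $1/p_\beta\le(1/s-1/n)_+$.
\end{itemize}
\end{theorem}

For example, let $\partial\Omega\in C^1$ and let $\bA(x)$ be symmetric and in VMO. Condition \eqref{FP1} implies \eqref{Ainf} and a reverse H\"older inequality with some $s>n/2$. Under \eqref{FP1} alone, therefore, $p_\beta>n$, and \eqref{FPest} holds exactly for $p_\beta'<p<p_\beta$. If $0\in\Omega$ and $\beta=|x|^{-\alpha}$, then $\tau(x,\rho)\approx\rho^2(|x|+\rho)^{-\alpha}$. This gives $p_\beta=\infty$ for $\alpha\le1$ and $p_\beta=n/(\alpha-1)$ for $1<\alpha<2$, whereas \eqref{FP2} requires $|\alpha|$ to be small. Every real power of $\operatorname{dist}(x,\partial\Omega)$ has $p_\beta=\infty$.

The second criterion needs no doubling.

\begin{theorem}\label{thm-convex}
Let $\partial\Omega\in C^1$, let $\bA$ be constant, symmetric and positive definite, and let $\beta:\R^n\to[0,\infty)$ be upper semicontinuous. Put $E_s=\{\beta\ge s\}$. Suppose that, for every $s>0$, the components of $\R^n\setminus E_s$ are convex and
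\[
|E_s\cap B_\rho(x)|\ge c_0\rho^n\qquad(x\in E_s,\ \rho>0),
\]
where $c_0>0$ is fixed. Then \cG{p} holds with $\lambda_0=0$ for all $p>2$, and \cP{p} holds for all $p\in(1,\infty)$.
\end{theorem}

This covers every continuous $\beta\ge0$ with convex sublevel sets, such as $e^{-1/|x|}$ or the distance to a convex body. It also covers the indicator function of $\{x_1x_2\ge0\}$.

One would like Theorem \ref{thm-main}(iii) to hold for all $p>2$, and Theorem \ref{thm-time}(i) to hold for arbitrary measurable dependence on time. Both statements are false.

\begin{theorem}\label{thm-counter}
Let $T>0$.
\begin{itemize}
\item[(i)] Let $n\ge3$, $\Omega=B_{1/2}$, $\bA=I$ and $\beta=|x|^{-2}/\log(1/|x|)$. Then \cG{n} holds with $\lambda_0=0$, but \cP{n} fails.
\item[(ii)] Let $n=2$, $\Omega=B_1$ and $\beta=\mathbf 1_{\{x_1x_2\ge0\}}$. For each $p\in(1,\infty)\setminus\{2\}$ there is a measurable $\bA=\bA(t)$, taking two positive diagonal values, for which \cP{p} fails. Each of the two values satisfies \cE{q} and \cG{q} for all $q>2$.
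\end{itemize}
\end{theorem}

Two questions remain. We have no criterion at the critical exponent itself when it lies in $(2,n]$. We also do not know whether the symmetry of $\bA$ can be dropped from Theorem \ref{thm-main}.

\subsection{Main difficulties and approaches}
The proof in \cite{FP} freezes $\beta$ on weighted cylinders, which form a space of homogeneous type. A general $\beta$ cannot be frozen, and it gives no such geometry. We take the Fourier transform in time instead and study $\nabla(L+z\beta)^{-1}\dv$ for complex $z$.

The usual route to $L^p$ bounds is a reverse H\"older inequality for the gradients of local solutions \cite{Sh05}. Since constants are not solutions, \cG{p} only leads to a bound for $\nabla u$ in terms of $u/r$. Our substitute is Proposition \ref{square}, an inequality for the sum over a whole Whitney family. We prove it by dominating $|u|$ by a sum of subsolutions, one for each larger scale. The spectral theorem makes their sizes square summable, and \cG{p} makes their effect on smaller scales decay geometrically.

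This argument rests on Kato's inequality, so it requires $\re z>0$. We reach the imaginary direction by interpolating with the $L^2$ bound, and then apply the multiplier theorem of Weis \cite{We}.

\subsection{Relevant literature}
The closest works are \cite{FP} and its conormal counterpart \cite{FP26}, both under \eqref{FP1} and \eqref{FP2}. Heat capacities that are powers of the distance to a flat boundary are treated, in weighted spaces, in \cite{DPT,DR}.

For a single real potential, bounds for $\nabla(-\Delta+V)^{-1}\dv$ and the associated Riesz transform go back to Shen \cite{Sh95,Sh99}. The exponents in Theorem \ref{thm-Ainf}(iii) are those found there and by Auscher and Ben Ali \cite{AB}. Wang, Yan and Yang \cite{WYY} use the gauge of critical balls in a criterion for weighted Riesz transform bounds with reverse H\"older potentials, and also give tests for general potentials. These works do not concern \eqref{main}.

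Several of our tools are borrowed. The weak type argument follows Blunck and Kunstmann \cite{BK}. Deducing $\mathcal R$-bounds from local estimates is the method of Tolksdorf \cite{To}, and enlarging a sector by interpolation with $L^2$ is an idea of Lamberton \cite{La}. The multiscale approximation is modeled on Dorronsoro \cite{Dor}, and the proof of necessity adapts Dore \cite{Do}. Theorem \ref{thm-counter}(ii) is based on Kellogg's checkerboard \cite{Ke}. For counterexamples with $\beta=1$ and coefficients that are rough in both variables, see \cite{BMV,DL}.

\subsection{Organization of the paper}
Section \ref{s2} collects facts valid for every $\beta$. Section \ref{s3} derives local estimates from \cG{p}, and Section \ref{s4} turns them into resolvent estimates. Theorems \ref{thm-main} and \ref{thm-time} and Corollary \ref{cor-glue} are proved in Section \ref{s5}. Section \ref{s6} contains the explicit criteria, and Section \ref{s7} the counterexamples.

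\section{Weak solutions and preliminary estimates}\label{s2}

We write $[f]_{p,E}=(\fint_E|f|^p)^{1/p}$ and
\[
\I_\rho f(x)=\int_{B_\rho(x)}\frac{|f(y)|}{|x-y|^{n-1}}\,dy.
\]
Outside $\Omega$ we extend $\beta$ and the elements of $H^1_0(\Omega)$ by zero, and $\bA$ by the identity. In Sections \ref{s2}--\ref{s4}, constants $N$ depend only on $n,\nu,\Omega$, the exponents and angles involved, and $N_0,K,R_0$. They never depend on $\lambda$ or $\lambda_0$.

\subsection{Weak solutions and resolvents}
Truncation and mollification show that $C_0^\infty(\Omega)$ is dense in $\V$. The map $v\mapsto\beta v$ from $\V$ to its dual is symmetric and nonnegative, and $\int(\bA\nabla v\cdot\nabla v+\beta v^2)$ is coercive on $\V$. The theory of degenerate evolution equations \cite[Section III.3]{Show} therefore gives a unique weak solution for $F\in L^2$, with
\begin{equation}\label{energy}
\sup_t\int_\Omega\beta u^2\,dx+\int_{\Omega_T}|\nabla u|^2\,dxdt\le N\int_{\Omega_T}|F|^2\,dxdt.
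\end{equation}
The integration by parts formula given there shows that \cP{p} for $\bA(x,t)$ is equivalent to \cP{p'} for $\bA(x,T-t)^{\mathsf T}$.

From now until the end of Section \ref{s4}, $\bA=\bA(x)$ is symmetric. Let $z\ne0$ and $|\arg z|\le\theta<\pi$. By the Lax--Milgram lemma, for $F\in L^2(\Omega,\mathbb C^n)$ there is a unique $u\in\V$ with $Lu+z\beta u=\dv F$, and
\begin{equation}\label{L2}
\int_\Omega|\nabla u|^2+|z|\beta|u|^2\le N(\nu,\theta)\int_\Omega|F|^2.
\end{equation}
Set $M(z)F=\nabla u$, and define $M(0)$ in the same way on $H^1_0(\Omega)$. Then $M(z)^*=M(\bar z)$. Since $z\beta u=\dv(F+\bA\nabla u)$, we have
\begin{equation}\label{resolvent}
M(z)-M(\zeta)=\frac{\zeta-z}{\zeta}M(z)\big(I+\bA M(\zeta)\big).
\end{equation}
Thus $M$ is analytic off $(-\infty,0]$, and $zM'(z)=-M(z)(I+\bA M(z))$.

\subsection{Subsolutions and Riesz potentials}
For any ball $B\subset\R^n$, let $\V(B)$ consist of the $u\in H^1(B)\cap L^2(B,\beta)$ that vanish a.e.\ outside $\Omega$. Put $\V_0(B)=\V(B)\cap H^1_0(B)$, which is a subspace of $\V$. We call $u\in\V(B)$ a \emph{$z$-solution} in $B$ if
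\[
\int_B\bA\nabla u\cdot\nabla\varphi+z\beta u\varphi=0\qquad\text{for all }\varphi\in\V_0(B).
\]
For $\lambda\ge0$, a real $u\in\V(B)$ is a \emph{$\lambda$-subsolution} if this integral, with $z=\lambda$, is nonpositive for all nonnegative $\varphi\in\V_0(B)$. When $z=0$, membership in $L^2(B,\beta)$ is dropped from these definitions.

If $W$ is a $\lambda$-subsolution, $h$ is a $\lambda$-solution and $(W-h)_+\in\V_0(B)$, then testing with $(W-h)_+$ gives $W\le h$. We refer to this as comparison.

\begin{lemma}\label{sub}
Let $\lambda\ge0$, and let $B$ be a ball of radius $r$.
\begin{itemize}
\item[(i)] The positive part of a $\lambda$-subsolution is a $\lambda$-subsolution. If $u$ is a $z$-solution and $\re z=\lambda>0$, then $|u|$ is a $\lambda$-subsolution.
\item[(ii)] If $W\ge0$ is a $\lambda$-subsolution in $B$, then for $0<c<1$ and $s>0$,
\begin{equation}\label{basic}
\sup_{cB}W+r[\nabla W]_{2,cB}+r^2[\lambda\beta W]_{1,cB}\le N(n,\nu,c,s)[W]_{s,B}.
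\end{equation}
Moreover, for $1<p<\infty$,
\begin{equation}\label{riesz}
[\I_{r/8}(\lambda\beta W)]_{p,\frac12B}\le N[\nabla W]_{p,B}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a subsolution, and let $\varphi\ge0$ be either a bounded element of $\V_0(B)$ or an element of $C_0^\infty(B)$. In both cases $\varphi\min\{W_+/\epsilon,1\}\in\V_0(B)$. Test with this function, drop the nonnegative term in which the minimum is differentiated, and let $\epsilon\to0$. This gives
\begin{equation}\label{whole}
\int_B\lambda\beta W_+\varphi\le-\int_B\bA\nabla W_+\cdot\nabla\varphi,
\end{equation}
which proves the first claim in (i). For the second, put $U_\epsilon=(|u|^2+\epsilon^2)^{1/2}$. For bounded $0\le\varphi\in\V_0(B)$,
\[
\re\big(\bA\nabla u\cdot\nabla(\varphi\bar u/U_\epsilon)\big)\ge\bA\nabla U_\epsilon\cdot\nabla\varphi.
\]
Test with $\varphi\bar u/U_\epsilon$, take real parts and let $\epsilon\to0$.

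In (ii), \eqref{whole} shows that $LW\le0$ in all of $B$. The first two terms in \eqref{basic} are then bounded by the local maximum principle and Caccioppoli's inequality \cite[Chapter 8]{GT}. The third is bounded by \eqref{whole} with a cutoff function.

For \eqref{riesz}, let $k(x)=\chi(x/r)|x|^{1-n}$, where $0\le\chi\in C_0^\infty(B_{1/4})$ is radial and equals $1$ on $B_{1/8}$. For $0\le g\in C_0^\infty(\frac12B)$, use $\varphi=k*g$ in \eqref{whole}. The Calder\'on--Zygmund theorem gives $\|\nabla\varphi\|_{L^{p'}}\le N\|g\|_{L^{p'}}$. Hence
\[
\int g\,\I_{r/8}(\lambda\beta W)\le\int\lambda\beta W\varphi\le N\|\nabla W\|_{L^p(B)}\|g\|_{L^{p'}},
\]
and \eqref{riesz} follows by duality.
\end{proof}

\subsection{Localization}
\begin{lemma}\label{local}
Let $2\le q\le p$, and let $B$ be a ball of radius $r$.
\begin{itemize}
\item[(i)] Suppose that $\lambda\ge0$ and that $M(\lambda)$ has norm at most $N_0$ on $L^p$. If $u\in\V(2B)$ and $Lu+\lambda\beta u=\dv G$ in $2B\cap\Omega$, then
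\[
[\nabla u]_{q,B}\le N\big([\nabla u]_{2,2B}+r^{-1}[u]_{2,2B}+[G]_{q,2B}\big).
\]
\item[(ii)] If \cE{p} holds and $u$ is a $z$-solution in $4B$, then
\begin{equation}\label{loc}
[\nabla u]_{q,B}\le N\big([\nabla u]_{2,4B}+[\I_{4r}(z\beta u)]_{q,2B}\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\Delta$. For $\eta\in C_0^\infty(2B)$,
\begin{equation}\label{cut}
(L+\lambda\beta)(\eta u)=\dv(\eta G-u\bA\nabla\eta)-f,\qquad f=(G+\bA\nabla u)\cdot\nabla\eta.
\end{equation}
Let $2\le s<t\le q$ with $1/s-1/t\le1/(2n)$. We have $f=\dv(\nabla\Gamma*f)$. Since $t>n'$,
\[
\|\nabla\Gamma*f\|_{L^t(\R^n)}\le Nr^{1+n/t-n/s}\|f\|_{L^s}.
\]
By interpolation, $M(\lambda)$ is bounded on $L^t$. With the Sobolev inequality, for concentric balls $B\subset B'\Subset B''\subset2B$ whose radii are fixed multiples of $r$, we obtain
\[
[\nabla u]_{t,B'}+r^{-1}[u]_{t,B'}\le N\big([\nabla u]_{s,B''}+r^{-1}[u]_{s,B''}+[G]_{q,2B}\big).
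\]
Finitely many such steps prove (i).

For (ii), apply (i) with $\lambda=0$ and $G=-\nabla\Gamma*(z\beta u\mathbf 1_{2B})$, noting that $|G|\le N\I_{4r}(z\beta u)$ on $2B$. If $2B\subset\Omega$, first subtract the mean of $u$. If $2B$ meets $\partial\Omega$, then $u$ vanishes on a fixed proportion of $4B$. In both cases the Poincar\'e inequality removes the term $r^{-1}[u]_{2,2B}$. In the remaining case $u=0$ in $2B$.
\end{proof}

\section{Interior and boundary regularity estimates}\label{s3}

Throughout this section \cE{p} and \cG{p} hold, and $\lambda>\lambda_0$. The main point is that the potential of $\lambda\beta W$ decays at small scales, in all balls, including those that meet $\partial\Omega$.

\begin{proposition}\label{decay}
Let $W\ge0$ be a $\lambda$-subsolution in a ball $B\subset\R^n$ of radius $R$. Let $1\le q\le p$, and define $\sigma\in[0,1]$ by $1/q=\sigma+(1-\sigma)/p$. Then
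\begin{equation}\label{dec}
[\I_\rho(\lambda\beta W)]_{q,\frac12B}\le N\Big(\frac\rho R\Big)^{\sigma}\frac{[W]_{2,B}}R\qquad(0<\rho\le R/4).
\end{equation}
If $W$ is a $\lambda$-solution, then also
\begin{equation}\label{grad}
[\nabla W]_{p,\frac12B}\le NR^{-1}[W]_{2,B}.
\end{equation}
\end{proposition}

\begin{proof}
For $q=1$, \eqref{dec} follows from Fubini's theorem and \eqref{basic}. By H\"older's inequality it remains to treat $q=p$. On $\frac12B$, for any small $c>0$, we have
\[
\I_\rho(\lambda\beta W)\le\I_{cR}(\lambda\beta W)+(cR)^{1-n}\int_{\frac34B}\lambda\beta W.
\]
By \eqref{basic} and a covering, it therefore suffices to prove
\begin{equation}\label{small}
[\I_{r/4}(\lambda\beta W)]_{p,B_r}\le Nr^{-1}[W]_{2,B_{64r}}
\end{equation}
for subsolutions in concentric balls $B_{64r}$ with $r=cR$. Once \eqref{dec} is known, \eqref{grad} follows from \eqref{loc}, \eqref{basic} and another covering.

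\emph{Step 1: $B\subset\Omega$.} Since $\Omega$ is bounded, we may take $2r<R_0$. Let $w$ be the $\lambda$-solution in $B_{4r}$ with boundary value $1$. By comparison, $W\le w\sup_{B_{4r}}W$. Now \eqref{riesz} for $w$ in $B_{2r}$, together with \cG{p} and \eqref{basic}, gives \eqref{small}. Thus \eqref{dec} and \eqref{grad} hold for all balls contained in $\Omega$.

\emph{Step 2: general balls.} Put $m=\sup_{B_{32r}}W$. Let $h$ and $h^0$ be the $\lambda$-solution and the $0$-solution in $B_{32r}$ with the boundary values of $W$. By comparison and \eqref{whole},
\[
0\le W\le h\le h^0\le m.
\]
From \eqref{loc} with $z=0$ and \eqref{basic}, we get $[\nabla h^0]_{p,B_{4r}}\le Nm/r$. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Hardy's inequality in $W^{1,p}_0(\Omega)$, applied to a cutoff of $h^0$, gives
\[
\|h/d\|_{L^p(B_{3r}\cap\Omega)}\le\|h^0/d\|_{L^p(B_{3r}\cap\Omega)}\le Nmr^{n/p-1}.
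\]
Choose balls centered at points $y\in B_{2r}\cap\Omega$, of radius $\frac12\min\{d(y),r\}$ and with bounded overlap, whose halves cover $B_{2r}\cap\Omega$. Apply \eqref{grad} to $h$ in each of them, as Step 1 allows, and sum the $p$-th powers. We obtain
\[
\|\nabla h\|_{L^p(B_{2r})}\le N\|h/d\|_{L^p(B_{3r}\cap\Omega)}+Nr^{-1}\|h\|_{L^p(B_{3r})}\le Nmr^{n/p-1}.
\]
Since $W\le h$, \eqref{small} follows from \eqref{riesz} for $h$ and from \eqref{basic}.
\end{proof}

\begin{proposition}\label{improve}
If $p>n$, then \cG{p+\epsilon} holds for some $\epsilon>0$, with the same $\lambda_0$.
\end{proposition}

\begin{proof}
Let $B$ have radius $r$, and let $h\ge0$ be a $\lambda$-solution in $32B\subset\Omega$. We claim that
\begin{equation}\label{RH}
[\nabla h]_{p,\frac12B}\le N[\nabla h]_{2,32B}.
\end{equation}
The proposition then follows from Gehring's lemma \cite[Chapter V]{Gi}, applied to the gradient of the gauge, and from \eqref{basic}.

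Put $m=(h)_{32B}$ and $D=r[\nabla h]_{2,32B}$. We may assume $D>0$. By \eqref{grad} and the Poincar\'e inequality,
\[
[\nabla h]_{p,16B}\le N(m+D)/r.
\]
Let $\kappa\in(0,1)$ be a small constant, to be fixed. If $D\ge\kappa m$, then \eqref{RH} holds.

Suppose that $D<\kappa m$. Since $p>n$, the function $h/m$ has a scale-invariant H\"older bound on $16B$ that does not depend on $\kappa$. Also $[h/m-1]_{2,32B}\le N\kappa$. Hence $m/2\le h\le2m$ on $16B$ if $\kappa$ is small. Testing the equation with a cutoff function gives $m\lambda\beta(8B)\le Nr^{n-2}D$.

Set $\lambda'=\lambda\kappa m/D>\lambda$, so that $\lambda'\beta(8B)\le N\kappa r^{n-2}$. Let $w$ be the $\lambda'$-solution in $8B$ with boundary value $1$. Its energy does not exceed that of the constant $1$, and so $[1-w]_{2,8B}\le N\kappa^{1/2}$. By \eqref{grad}, $w$ has a uniform H\"older bound on $4B$. Fix $\kappa$ so small that $w\ge1/2$ there. Then
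\[
\lambda\beta h\le\frac{4D}\kappa\,\lambda'\beta w\qquad\text{on }4B.
\]
Now \eqref{dec} for $w$ gives $[\I_{2r}(\lambda\beta h)]_{p,B}\le ND/r$, and \eqref{loc} on $\frac12B$ gives \eqref{RH}.
\end{proof}

\section{Resolvent estimates}\label{s4}

We continue to assume \cE{p} and \cG{p}. This section is devoted to the following bound.

\begin{theorem}\label{Rbound}
Let $p'<q<p$. For every finite collection of numbers $\omega_j\in\R\setminus\{0\}$ and fields $F_j\in L^2\cap L^q$,
\begin{equation}\label{Rb}
\Big\|\Big(\sum_j|M(\lambda_0+i\omega_j)F_j|^2\Big)^{1/2}\Big\|_{L^q(\Omega)}\le N\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^q(\Omega)}.
\end{equation}
\end{theorem}

\subsection{An estimate on Whitney families}
For a dyadic cube $Q$ with center $x_Q$ and diameter $r_Q$, put $Q^*=B_{r_Q}(x_Q)$ and $B_Q=8Q^*$. Let $Q^k$ be the $k$-th dyadic ancestor of $Q$, with $Q^0=Q$. Then $Q^*\subset(Q^k)^*$ and $B_Q\subset B_{Q^k}$.

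\begin{proposition}\label{square}
Let $2<q<p$, $|\arg z|\le\theta<\pi/2$ and $\lambda=\re z>\lambda_0$. Let $\mathcal F$ be a family of dyadic cubes whose balls $B_Q$ have overlap at most $N(n)$. If $u\in\V$ is a $z$-solution in $B_Q$ for every $Q\in\mathcal F$, then
\[
\sum_{Q\in\mathcal F}|Q|\,[\nabla u]_{q,Q}^2\le N\int_\Omega|\nabla u|^2+\lambda\beta|u|^2.
\]
\end{proposition}

\begin{proof}
Put $U=|u|$ and $\mathcal E(v)=\int_\Omega\bA\nabla v\cdot\nabla v+\lambda\beta v^2$. By \eqref{loc} on $\frac12Q^*$ and $|z|\le\lambda/\cos\theta$,
\[
[\nabla u]_{q,Q}\le N[\nabla u]_{2,B_Q}+Na_Q,\qquad a_Q=[\I_{2r_Q}(\lambda\beta U)]_{q,Q^*}.
\]
The first terms are summed by bounded overlap. Since $|\nabla U|\le|\nabla u|$, it suffices to prove
\begin{equation}\label{goal}
\sum_{Q\in\mathcal F}|Q|a_Q^2\le N\mathcal E(U).
\end{equation}

\emph{Step 1: approximation at every scale.} Let $\mathcal H$ be the self-adjoint operator on $L^2(\Omega)$ associated with the closed form $\mathcal E$ on $\V$. For $s\in2^{\mathbb Z}$ put
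\[
U_s=(1+s^2\mathcal H)^{-1}U,\qquad g_s=s\mathcal HU_s=(U-U_s)/s.
\]
Since $\sum_ss^2\xi^2(1+s^2\xi)^{-2}\le N\xi$ for $\xi\ge0$, the spectral theorem gives $\sum_s\|g_s\|_{L^2}^2\le N\mathcal E(U)$.

For a dyadic cube $S$ of side $s$, set $\gamma_S=[g_s]_{2,B_S}$. Summing over all dyadic cubes,
\begin{equation}\label{gamma}
\sum_S|S|\gamma_S^2\le N\mathcal E(U).
\end{equation}
Let $k_S\in\V_0(B_S)$ solve $(L+\lambda\beta)k_S=g_s/s$ in $B_S\cap\Omega$. The energy and Poincar\'e inequalities give $[k_S]_{2,B_S}\le Ns\gamma_S$. Thus $h_S=U_s-k_S$ is a $\lambda$-solution in $B_S$, and
\begin{equation}\label{approx}
[U-h_S]_{2,B_S}\le Nr_S\gamma_S.
\end{equation}
If $B_S\supset\overline\Omega$, then $k_S=U_s$, and so $h_S=0$.

\emph{Step 2: domination by subsolutions.} Put
\[
W_S=|h_S-h_{S^1}|,\qquad W_Q'=(U-h_Q)_+\quad(Q\in\mathcal F).
\]
By Lemma \ref{sub}(i), these are $\lambda$-subsolutions in $B_S$ and $B_Q$, respectively. By \eqref{approx},
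\[
[W_S]_{2,B_S}\le Nr_S(\gamma_S+\gamma_{S^1}),\qquad[W'_Q]_{2,B_Q}\le Nr_Q\gamma_Q.
\]
Since $h_{Q^k}=0$ for large $k$, telescoping gives $U\le W_Q'+\sum_{k\ge0}W_{Q^k}$ in $B_Q$. Applying Proposition \ref{decay} to $W'_Q$, we find
\begin{equation}\label{split}
a_Q\le N\gamma_Q+\sum_{k\ge0}a_{Q,k},\qquad a_{Q,k}=[\I_{2r_Q}(\lambda\beta W_{Q^k})]_{q,Q^*}.
\end{equation}

\emph{Step 3: summation.} Fix $k$ and $S$. The cubes $Q$ with $Q^k=S$ have the same size. Their balls $Q^*$ have bounded overlap and lie in $\frac12B_S$. By H\"older's inequality and Proposition \ref{decay}, in which $\sigma>0$ because $q<p$,
\begin{align*}
\sum_{Q:\,Q^k=S}|Q|a_{Q,k}^2&\le|S|^{1-2/q}\Big(\sum_{Q:\,Q^k=S}|Q|a_{Q,k}^q\Big)^{2/q}\\
&\le N|S|\,[\I_{2^{1-k}r_S}(\lambda\beta W_S)]_{q,\frac12B_S}^2\le N2^{-2\sigma k}|S|(\gamma_S+\gamma_{S^1})^2.
\end{align*}
Summing over $S$ and using \eqref{gamma} gives $\sum_Q|Q|a_{Q,k}^2\le N2^{-2\sigma k}\mathcal E(U)$. Now \eqref{goal} follows from \eqref{split}, \eqref{gamma} and Minkowski's inequality in $k$.
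\end{proof}

\subsection{Proof of Theorem \ref{Rbound}}
\emph{Step 1: sectors in the right half-plane.} Let $z_j=\lambda_0+\zeta_j$, where $\zeta_j\ne0$ and $|\arg\zeta_j|\le\theta<\pi/2$. Define $\mathbf M(F_j)_j=(M(z_j)F_j)_j$, and write $|\cdot|$ for the $\ell^2$ norm in $j$. By \eqref{L2}, $\mathbf M$ is bounded on $L^2(\Omega,\ell^2)$. We show that it is of weak type $(q',q')$ for $2<q<p$.

Let $G\in L^2(\Omega,\ell^2)$, extended by zero, and let $\alpha>0$. Let $O\subset\R^n$ be the open set where the Hardy--Littlewood maximal function of $|G|^{q'}$ exceeds $\alpha^{q'}$. Then
\[
|O|\le N\alpha^{-q'}\|G\|_{L^{q'}}^{q'},\qquad\|G\mathbf 1_{O^c}\|_{L^2}^2\le\alpha^{2-q'}\|G\|_{L^{q'}}^{q'}.
\]
Let $\mathcal F$ consist of the maximal dyadic cubes with $2B_Q\subset O$. They partition $O$. As $2B_{Q^1}$ meets $O^c$, the balls $B_Q$ have bounded overlap, and $[G]_{q',Q}\le N\alpha$.

Take $F\in L^2(\Omega,\ell^2)$ vanishing on $O$. Then $M(\bar z_j)F_j$ is the gradient of an element of $\V$ that is a $\bar z_j$-solution in every $B_Q$. Since $q\ge2$, Minkowski's inequality, Proposition \ref{square} and \eqref{L2} give
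\[
\sum_{Q\in\mathcal F}|Q|[\mathbf M^*F]_{q,Q}^2\le\sum_j\sum_{Q\in\mathcal F}|Q|[M(\bar z_j)F_j]_{q,Q}^2\le N\|F\|_{L^2}^2.
\]
Consequently,
\[
|\langle\mathbf M(G\mathbf 1_O),F\rangle|\le N\alpha\sum_{Q\in\mathcal F}|Q|[\mathbf M^*F]_{q,Q}\le N\alpha|O|^{1/2}\|F\|_{L^2}.
\]
Hence $\|\mathbf M(G\mathbf 1_O)\|_{L^2(\Omega\setminus O)}^2\le N\alpha^2|O|$. By Chebyshev's inequality,
\[
|\{|\mathbf MG|>\alpha\}|\le N|O|+N\alpha^{-2}\|G\mathbf 1_{O^c}\|_{L^2}^2\le N\alpha^{-q'}\|G\|_{L^{q'}}^{q'}.
\]
Marcinkiewicz interpolation and duality show that $\mathbf M$ is bounded on $L^q(\Omega,\ell^2)$ for $p'<q<p$, uniformly in the choice of the $\zeta_j$.

\emph{Step 2: the imaginary direction.} By \eqref{L2} and duality we may assume $2<q<p$. Choose $q_1\in(q,p)$, and define $\vartheta\in(0,1)$ by $1/q=(1-\vartheta)/q_1+\vartheta/2$. Put
\[
\theta_0=\frac\pi2-\frac{\vartheta\pi}4,\qquad\theta_1=\frac\pi2+\frac{(1-\vartheta)\pi}4,
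\]
so that $(1-\vartheta)\theta_0+\vartheta\theta_1=\pi/2$. On the strip $\theta_0\le\re\zeta\le\theta_1$, consider the analytic family
\[
\mathbf M_\zeta(F_j)_j=\Big(M\big(\lambda_0+|\omega_j|e^{i\zeta\operatorname{sgn}\omega_j}\big)F_j\Big)_j.
\]
By \eqref{L2}, it is uniformly bounded on $L^2(\Omega,\ell^2)$ throughout the strip. By Step 1, it is uniformly bounded on $L^{q_1}(\Omega,\ell^2)$ for $\re\zeta=\theta_0$. Stein's interpolation theorem bounds $\mathbf M_{\pi/2}$ on $L^q(\Omega,\ell^2)$, which is \eqref{Rb}.\qed

\section{Global regularity estimates and proof of Theorem \ref{thm-main}}\label{s5}

We use the following case of \cite[Theorem 3.4]{We}. Let $1<q,s<\infty$, let $X=L^q(\Omega,\mathbb C^n)$, and let $m\in C^1(\R\setminus\{0\},\mathcal L(X))$. If both $\{m(\omega)\}$ and $\{\omega m'(\omega)\}$ satisfy an inequality of the form \eqref{Rb}, then $m$ is a Fourier multiplier on $L^s(\R,X)$. Its norm is controlled by $n,q,s$ and the constants in these two inequalities.

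\begin{proof}[Proof of Theorem \ref{thm-main}]
(ii) Interpolation gives \cE{p}. Fix $\mu>\lambda_0$, and put $m(\omega)=M(\mu+i\omega)$. Condition \cG{p} remains true with $\mu$ in place of $\lambda_0$, so Theorem \ref{Rbound} applies to $\{m(\omega)\}$. By \eqref{resolvent}, $m$ is continuously differentiable with values in $\mathcal L(X)$, and
\[
\omega m'(\omega)=-\frac{i\omega}{\mu+i\omega}\,m(\omega)\big(I+\bA m(\omega)\big).
\]
This family therefore satisfies an inequality of the form \eqref{Rb} as well.

Extend $F$ by zero outside $(0,T)$. Let $u$ be the weak solution on $(0,\infty)$, extended by zero for $t<0$. By \eqref{energy}, $e^{-\mu t}u\in L^2(\R,\V)$. Taking the Fourier transform in time shows that $e^{-\mu t}\nabla u$ is the image of $e^{-\mu t}F$ under the multiplier $m$. Thus
\begin{equation}\label{weighted}
\|e^{-\mu t}\nabla u\|_{L^s((0,T),L^q(\Omega))}\le N\|e^{-\mu t}F\|_{L^s((0,T),L^q(\Omega))},
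\end{equation}
with $N$ independent of $\mu$ and $T$. Let $\mu\downarrow\lambda_0$.

(i) Let $N_1$ be the constant in \cP{p}, and let $\lambda\ge1/T$. For $G\in L^p(\Omega)^n$, solve \eqref{main} with $F=\lambda G\mathbf 1_{(0,1/\lambda)}(t)$. Then $\|F\|_{L^p(\Omega_T)}=\lambda^{1/p'}\|G\|_{L^p}$. The function $v=\int_0^Te^{-\lambda t}u\,dt$ lies in $\V$, and H\"older's inequality gives $\|\nabla v\|_{L^p}\le N_1\|G\|_{L^p}$. Testing \eqref{main} with $(e^{-\lambda t}-e^{-\lambda T})\varphi(x)$, we find
\[
Lv+\lambda\beta v=\dv\big((1-e^{-1})G-EG\big),\qquad EG=e^{-\lambda T}\int_0^T(\bA\nabla u+F)\,dt.
\]
The norm of the linear operator $E$ on $L^p$ is at most $(1+N_1/\nu)(\lambda T)^{1/p'}e^{-\lambda T}$. This is at most $1/2$ once $\lambda T\ge C(N_1,\nu)$. For such $\lambda$, the operator $1-e^{-1}-E$ has an inverse of norm at most $8$, and hence $M(\lambda)$ has norm at most $8N_1$ on $L^p$.

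Apply Lemma \ref{local}(i) and \eqref{basic} to the gauge, which satisfies $0\le w\le1$, on balls of radius $r/4$ centered in $B_r(x_0)$. This gives \cG{p} with $\lambda_0=C(N_1,\nu)/T$ and with $K$ depending on $T$ only through $N_1$. If $N_1$ is independent of $T$, let $T\to\infty$.

(iii) The first assertion is Proposition \ref{improve}. The second follows from it, (i), (ii) and duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-time}]
(i) The hypothesis is preserved by transposition and time reversal, so we only prove \cP{q}. The bi-Lipschitz change of variable $t\mapsto\int_0^ta$ reduces the problem to $a=1$, after $\nu$ and $\delta$ are adjusted.

Let $S_i$ be the map $F\mapsto\nabla u$ for the matrix $\bA_i$ on $(0,t_i)$. Fix $\mu$ larger than the numbers $\lambda_0$ of all the $\bA_i$. The proof of \eqref{weighted} used only \cE{p} and \cG{p}. So $S_i$ has norm at most $N$ on $L^q(\Omega\times(0,t_i))$ with the weight $e^{-\mu t}$, and we take $\delta=1/(2N)$.

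Suppose inductively that $\nabla u$ is bounded in $L^q(\Omega\times(0,t_{i-1}))$ by a multiple of $\|F\|_{L^q}$. Put $\tilde F=F+(\bA-\bA_i)\mathbf 1_{t<t_{i-1}}\nabla u$. By the contraction principle, the equation
\[
Y=S_i\big(\tilde F+(\bA-\bA_i)\mathbf 1_{t>t_{i-1}}Y\big)
\]
has a solution $Y\in L^q(\Omega\times(0,t_i))$, bounded by a multiple of $\|\tilde F\|_{L^q}$. It is the gradient of the weak solution for the matrix $\bA_i\mathbf 1_{t<t_{i-1}}+\bA\mathbf 1_{t>t_{i-1}}$ and the datum $\tilde F$. The function $u$ solves the same problem. By uniqueness $Y=\nabla u$, which completes the induction.

(ii) After lowering $p$, we may assume that the identity matrix also satisfies \cE{p}. A dilation in time replaces $\bA$ by $\nu^3\bA$, and \eqref{ellip} gives $|\nu^3\bA-I|\le k:=(1-\nu^4)^{1/2}<1$. For the identity matrix, the constant in \eqref{weighted} is at most $1$ when $q=s=2$. By interpolation it is less than $1/k$ when $q=s>2$ is close to $2$. The contraction argument above, with $m=1$ and $\bA_1=I$, gives \cP{q}. Duality gives \cP{q'}.
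\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-glue}]
We use the interior estimate \cite[Theorem 5.1]{FP}. Under \eqref{FP1} and \eqref{FP2}, it bounds $\|\nabla u\|_{L^q}$ on a weighted cylinder by a multiple of $\|u\|_{L^2}+\|F\|_{L^q}$ on a fixed enlargement of that cylinder.

Extend $u$ and $F$ by zero, and $\bA$ by the identity, for $t<0$. Cover $\supp\nabla\eta\times[0,T]$ by finitely many small cylinders. With \eqref{energy}, we obtain $\|\nabla u\|_{L^q(D\times(0,T))}\le N\|F\|_{L^q}$, where $D\supset\supp\nabla\eta$ is a finite union of balls on which $\beta>0$ a.e. The bound for $\sup_t\int\beta u^2$ and the Poincar\'e inequality give the same estimate for $u$.

As in \eqref{cut}, the functions $\eta u$ and $(1-\eta)u$ now solve \eqref{main} for the two given pairs, with data whose $L^q$ norms are at most $N\|F\|_{L^q}$. Apply \cP{q} to each and add. For the first pair we have $\V=H^1_0(\Omega)$ by \eqref{FP1}, so the solution in Theorem \ref{FP} is the weak solution in our sense.
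\end{proof}

\section{Explicit conditions on the heat capacity}\label{s6}

In this section constants may also depend on the constants in the hypotheses on $\beta$. Given $\lambda$ and $w$, write
\[
\mu_\rho(x)=\rho^{1-n}\int_{B_\rho(x)}\lambda\beta w.
\]

\begin{lemma}\label{crit}
Assume \cE{p}. Suppose that, for all $\lambda>0$, all sufficiently small $r$, and every $\lambda$-solution $0\le w\le1$ in a ball $B_{16r}(x_0)\subset\Omega$,
\[
[\mu_\rho]_{p,B_r(x_0)}\le Nr^{-1}\log(r/\rho)\qquad(0<\rho\le r/2).
\]
Then \cG{q} holds with $\lambda_0=0$ for $2<q<p$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $[\mu_\rho]_{1,B_r(x_0)}\le N\rho/r^2$. H\"older's inequality then gives
\[
[\mu_\rho]_{q,B_r(x_0)}\le Nr^{-1}(\rho/r)^\sigma\log(r/\rho)
\]
with $\sigma>0$. Since $\I_{r/2}(\lambda\beta w)\le N\sum_{k\ge1}\mu_{2^{-k}r}$, \eqref{loc} and \eqref{basic} yield $[\nabla w]_{q,B_{r/8}(x_0)}\le N/r$. Apply this to the gauge on a covering of the inner ball in \cG{q}.
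\end{proof}

\subsection{Proof of Theorem \ref{thm-Ainf}}
Let $B_{16r}(x_0)\subset\Omega$, $x\in B_r(x_0)$ and $\rho\le r/2$. Write $\cT=\cT(x,\rho,r)$. Condition \eqref{Ainf} makes $\beta$ doubling on the balls involved. Hence
\begin{equation}\label{Tbounds}
\tau(x,\rho)+\tau(x_0,4r)\le N\cT,\qquad\cT\le N(r/\rho)^n\tau(x_0,r).
\end{equation}

(i) Let $0\le w\le1$ be a $\lambda$-solution in $B_{16r}(x_0)$, and let $s\le r$. Using \eqref{basic} with the exponent $1/\kappa$, then \eqref{Ainf} and H\"older's inequality, and then \eqref{basic} again, we get
\begin{equation}\label{sup}
\sup_{B_s(x)}w\le N[w]_{1/\kappa,B_{2s}(x)}\le\frac N{\beta(B_{2s}(x))}\int_{B_{2s}(x)}\beta w\le\frac N{\lambda\tau(x,s)}.
\end{equation}
Integration over $s\in(\rho,r)$ with respect to $ds/s$ gives $\lambda\cT\sup_{B_\rho(x)}w\le N\log(r/\rho)$. Therefore
\[
\mu_\rho(x)\le Nr^{-1}\log(r/\rho)D_{\rho,r}(x).
\]
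By Lemma \ref{crit}, \cG{q} holds with $\lambda_0=0$ for all $2<q<\min\{p_\beta,p_0\}$. Apply Theorem \ref{thm-main}(ii) with some such $q>p$.

(ii) We first show that \cG{p} with $\lambda_0=0$ implies $p\le p_\beta$. Let $w$ be the $\lambda$-solution in $B_{4r}(x_0)$ with boundary value $1$. Then $1-w$ is the Green potential of $\lambda\beta w\le\lambda\beta$. The Green function of $L$ in this ball is at most $N\int_{|y-y'|}^{16r}s^{1-n}ds$; see \cite{LSW} and, for $n=2$, \cite{DK}. Averaging over $B_\rho(x)$ and using \eqref{Tbounds}, we obtain
\[
\fint_{B_\rho(x)}(1-w)\le N\lambda\int_\rho^{32r}s^{1-n}\beta\big(B_s(x)\cap B_{4r}(x_0)\big)\,ds\le N_2\lambda\cT.
\]
Put $\epsilon=1/(4N_2)$. If $\epsilon/2<\lambda\cT\le\epsilon$, then $w\ge1/2$ on at least half of $B_\rho(x)$. By \eqref{Ainf}, this set carries a fixed proportion of $\beta(B_\rho(x))$. Thus, at such points $x$,
\[
D_{\rho,r}(x)\le Nr\mu_\rho(x)\le Nr\,\I_r(\lambda\beta w)(x).
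\]
By Proposition \ref{decay}, the integral of $D_{\rho,r}^p$ over these points is at most $Nr^n$. By \eqref{Tbounds}, at most $N\log(r/\rho)$ dyadic values of $\lambda$ suffice to account for all $x\in B_r(x_0)$. Hence
\[
[D_{\rho,r}]_{p,B_r(x_0)}^p\le N\log(r/\rho).
\]
Fubini's theorem and \eqref{Tbounds} also give $[D_{\rho,r}]_{1,B_r(x_0)}\le N\rho/r$. By H\"older's inequality, $[D_{\rho,r}]_{q,B_r(x_0)}$ is bounded for every $q<p$. So $p\le p_\beta$.

If $\beta\in L^s(\Omega)$ with $s>n/2$, then $\cT\le Nr^{2-n/s}$. For small $r$, all the values of $\lambda$ used above then exceed any given $\lambda_0$. In this case \cG{p} with any $\lambda_0$ implies $p\le p_\beta$. Assertion (ii) now follows from Theorem \ref{thm-main}(i) and (iii).

(iii) Put $b(x)=(\beta)_{B_\rho(x)}/(\beta)_{B_r(x_0)}$. The reverse H\"older inequality gives $[b]_{s,B_r(x_0)}\le N$ and $b\le N(r/\rho)^{n/s}$. By \eqref{Tbounds},
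\[
D_{\rho,r}\le N\min\{r/\rho,\ (\rho/r)b\}\le Nb^{1/2}.
\]
The last bound shows that $p_\beta\ge2s$. For $q\ge s$, the bound by $(\rho/r)b$ gives
\[
[D_{\rho,r}]_{q,B_r(x_0)}^q\le N(\rho/r)^{q-n(q/s-1)},
\]
which is bounded if $1/q\ge1/s-1/n$.\qed

\subsection{Proof of Theorem \ref{thm-convex}}
Condition \cE{p} holds for all $p$. By Lemma \ref{crit}, \eqref{basic} and Theorem \ref{thm-main}(ii), it suffices to prove the following. If $0\le w\le1$ is a $\lambda$-solution in $B_R(x_0)\subset\Omega$, then
\begin{equation}\label{convgoal}
\mu_\rho(x_0)\le N/R\qquad(0<\rho\le R/4).
\end{equation}
A linear change of variables, together with \eqref{basic} for $\rho$ comparable to $R$, reduces this to $\bA=I$. Then $w$ is subharmonic. It is continuous because $\beta$ is locally bounded.

Fix $s>0$ such that $E_s$ meets $B_R(x_0)$, and put
\[
\ell=(\lambda s)^{-1/2},\qquad\varrho(x)=R-|x-x_0|,\qquad\Lambda=\sup_{E_s\cap B_R(x_0)}w\varrho.
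\]
Let $x\in E_s\cap B_R(x_0)$ and $0<\epsilon<1$. We claim that
\begin{equation}\label{barrier}
w(y)\le\frac\Lambda{(1-\epsilon)\varrho(x)}+\frac{N|y-x|}{\epsilon\varrho(x)}\qquad(y\in B_R(x_0)).
\end{equation}
Write $t=\epsilon\varrho(x)$. The first term on the right bounds $w$ on $E_s\cap B_t(x)$, and $w\le1$. So we may assume $y\in B_{t/4}(x)\setminus E_s$. Let $y'$ be a point of $E_s$ nearest to $y$. Then $|y-y'|\le|y-x|$ and $B_{t/2}(y')\subset B_t(x)$. The component of $\R^n\setminus E_s$ containing $y$ is convex, so it lies in a half-space whose boundary contains $y'$. The harmonic function in the corresponding half of $B_{t/2}(y')$, equal to $0$ on the flat part and $1$ on the curved part, is at most $N|y-y'|/t$ at $y$. The maximum principle gives \eqref{barrier}.

Next suppose that $\varrho(x)>\ell$. Put $B=B_{\ell/2}(x)$, $m=\sup_{B_\ell(x)}w$ and $J=|B|^{-1}\int_{E_s\cap B}w$. Green's formula in $B_\ell(x)$ gives $w(x)\le m-cJ$. The mean value inequality and the density of $E_s$ give $w(x)\le(1-c)m+J$. Here $c=c(n,c_0)>0$. Together these yield $w(x)\le\theta m$ with $\theta=\theta(n,c_0)<1$. By \eqref{barrier},
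\[
w(x)\varrho(x)\le\frac{\theta\Lambda}{1-\epsilon}+\frac{N\ell}\epsilon.
\]
This is trivially true also when $\varrho(x)\le\ell$. Taking $\epsilon=(1-\theta)/2$ and the supremum over $x$, we get $\Lambda\le N\ell$.

Finally, let $s$ be the maximum of $\beta$ on $\overline{B_\rho(x_0)}$, attained at $x$. We may assume $s>0$. By \eqref{barrier}, $w\le N(\ell+\rho)/R$ on $B_{2\rho}(x_0)$. If $\ell\le\rho$, then \eqref{convgoal} follows from \eqref{basic}. If $\ell>\rho$, then $\mu_\rho(x_0)\le N\rho\,\ell^{-2}\,\ell/R\le N/R$.\qed

\section{Counterexamples and proof of Theorem \ref{thm-counter}}\label{s7}

Every element of $L^p((0,T),W^{-1,p}(\Omega))$ is the divergence of an $L^p$ field of comparable norm. To disprove \cP{p}, it is therefore enough to find functions $u\in L^2((0,T),\V)$, vanishing near $t=0$, for which the quotient
\[
\frac{\|\nabla u\|_{L^p(\Omega_T)}}{\|\beta u_t-\dv(\bA\nabla u)\|_{L^p((0,T),W^{-1,p}(\Omega))}}
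\]
is arbitrarily large.

\subsection{The exponent $p=n$}
We first verify \cG{n}. Let $w$ be the gauge of $B_{2r}(x_0)$. Cover $B_r(x_0)$ by a bounded number of balls $B$, of radius $\rho$ comparable to $r$, such that $64B\subset B_{2r}(x_0)$ and either $0\notin128B$ or $B$ is centered at $0$. By \eqref{loc} and \eqref{basic}, it suffices to show that $[\I_{4\rho}(\lambda\beta w)]_{n,2B}\le N/r$.

In the first case $\beta$ is comparable to a constant on $64B$. The argument for \eqref{sup} gives $\lambda\beta w\le Nr^{-2}$ on $8B$, which is enough.

In the second case $w\le w_0$, where $w_0$ is the radial $\lambda$-solution in $64B$ with boundary value $1$. For $t\le32\rho$, \eqref{basic} gives
\[
0\le t^{n-1}w_0'(t)=c_n\int_{B_t}\lambda\beta w_0\le Nt^{n-2}.
\]
Hence
\[
\int_{32B}|\nabla w_0|^n\le N\int_0^{32\rho}(tw_0')^{n-1}w_0'\,dt\le N,
\]
and \eqref{riesz} gives the required bound.

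To disprove \cP{n}, put $s=\log(1/|x|)$. For a radial function $u=u(s,t)$,
\[
\beta u_t-\Delta u=|x|^{-2}g,\qquad g=s^{-1}u_t+(n-2)u_s-u_{ss},
\]
and $\int|\nabla u|^ndx=c\int|u_s|^nds$. Since $n'<n$, Hardy's inequality $\|\varphi/|x|\|_{L^{n'}}\le N\|\nabla\varphi\|_{L^{n'}}$ shows that $\||x|^{-2}g\|_{W^{-1,n}}^n\le N\int|g|^nds$.

Fix $0\ne\psi\in C_0^\infty((0,1)\times(0,T))$. For large $k$ let
\[
u=\psi(\xi,t)\sin\Big(k\Big(t-\frac\xi{n-2}\Big)\Big),\qquad\xi=\log(s/k^2).
\]
The operator $s^{-1}\partial_t+(n-2)\partial_s=s^{-1}(\partial_t+(n-2)\partial_\xi)$ annihilates the sine factor. On the support of $u$ we have $s\approx k^2$, and so $|g|\le Nk^{-2}$. The $L^n$ mean of $u_s$ over $(k^2,ek^2)\times(0,T)$ is at least $ck^{-1}$. The quotient is therefore at least $ck$, which proves (i).

\subsection{Measurable dependence on time}
By duality we may assume $p>2$. Put $E=\{x_1x_2\ge0\}$ and $\gamma=1-2/p\in(0,1)$. Choose $m>0$ such that
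\begin{equation}\label{match}
\cosh m\,\Big(1-\cos\frac{\gamma\pi}2\Big)=\cos\frac{\gamma\pi}2+\cosh(\gamma m).
\end{equation}
This is possible because the left side is the smaller one at $m=0$ and the larger one for large $m$. Let
\[
\bA_\pm=\operatorname{diag}(e^{\pm m},e^{\mp m}),\qquad L_\pm=-\dv(\bA_\pm\nabla).
\]
By Theorem \ref{thm-convex}, each of these matrices satisfies \cG{q} for all $q>2$, and \cE{q} holds as well.

\emph{Step 1: a singular pair.} We define two odd continuous functions $v_\pm$, homogeneous of degree $\gamma$. In the first quadrant, in polar coordinates, let
\[
v_+=v_-=r^\gamma\,\frac{\cos(\gamma(\theta-\pi/4))}{\cos(\gamma\pi/4)}.
\]
In the second quadrant write $\bA_\pm=\operatorname{diag}(a,b)$, $x_1=-\sqrt a\,R\sin\phi$ and $x_2=\sqrt b\,R\cos\phi$, and let
\[
v_\pm=R^\gamma\,\frac{b^{\gamma/2}\sin(\gamma(\pi/2-\phi))-a^{\gamma/2}\sin(\gamma\phi)}{\sin(\gamma\pi/2)}.
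\]
Then $v_+=v_-$ on $E$, and $L_\pm v_\pm=0$ off $E$. In the interior of $E$ we have $L_+v_++L_-v_-=-2\cosh m\,\Delta v_+=0$.

On the positive $x_2$-axis, the flux $e^{\pm m}\partial_1v_\pm$ has the one-sided limits
\[
\gamma x_2^{\gamma-1}e^{\pm m}\tan\frac{\gamma\pi}4\quad\text{from the right},\qquad\gamma x_2^{\gamma-1}\,\frac{\cos(\gamma\pi/2)+e^{\pm\gamma m}}{\sin(\gamma\pi/2)}\quad\text{from the left}.
\]
By \eqref{match}, the sums over the two signs agree. The other half-axes follow from oddness and from $v_-(x_1,x_2)=v_+(x_2,x_1)$. Thus
\[
L_+v_++L_-v_-=0\qquad\text{in }\R^2\setminus\{0\}.
\]

\emph{Step 2: truncation.} For small $\rho>0$, let $\zeta$ be a cutoff function supported in $\{\rho<|x|<1/2\}$, equal to $1$ on $\{2\rho<|x|<1/4\}$, with $|\nabla\zeta|\le N/|x|$. Then
\[
L_\pm(\zeta v_\pm)=\pm g+e_\pm,\qquad g=\zeta L_+v_+,\qquad e_\pm=-\dv(v_\pm\bA_\pm\nabla\zeta)-\bA_\pm\nabla v_\pm\cdot\nabla\zeta.
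\]
By the choice of $\gamma$, the norms $\|v_\pm\nabla\zeta\|_{L^p}$ and $\||\nabla v_\pm||\nabla\zeta|\|_{L^{2p/(p+2)}}$ are bounded independently of $\rho$. The Sobolev inequality and homogeneity give
\[
\|e_\pm\|_{W^{-1,p}}\le N,\qquad\|\nabla(\zeta v_\pm)\|_{L^p}^p\ge c\log(1/\rho).
\]
The distribution $g\in W^{-1,p}(\R^2)$ is supported in two disjoint compact subsets of the closed first and third quadrants. Translate each piece slightly into its quadrant and mollify. This produces $g_1\in C_0^\infty(\Omega\cap\operatorname{int}E)$ with $\|g-g_1\|_{W^{-1,p}}\le1$.

\emph{Step 3: fast switching.} Let $J\subset(0,T)$ be an open interval, and fix $0\ne\chi\in C_0^\infty(J)$. Let $\sigma:J\to\{+1,-1\}$ alternate on equal subintervals, and put $\Sigma(t)=\int_{\inf J}^t\sigma$. On $J$ define
\[
\bA(t)=\bA_{\sigma(t)},\qquad u=\chi(t)\big(\zeta v_{\sigma(t)}-\Sigma(t)g_1\big).
\]
Since $\beta v_+=\beta v_-$ and $\beta g_1=g_1$, the function $\beta u$ is Lipschitz in time, and
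\[
\beta u_t-\dv(\bA\nabla u)=\chi'(\beta\zeta v_+-\Sigma g_1)+\chi\big(\sigma(g-g_1)+e_\sigma-\Sigma L_\sigma g_1\big).
\]
Given $\rho$ and $g_1$, we can make $\sup|\Sigma|$ as small as we wish by switching fast enough. The norm of the right side in $L^p(J,W^{-1,p})$ is then at most $N(\chi)$, while
\[
\|\nabla u\|_{L^p}\ge c(\chi)\log^{1/p}(1/\rho)-1.
\]

Now take pairwise disjoint intervals $J_k\subset(0,T)$. On $J_k$, carry out this construction with $\rho$ so small that the quotient exceeds $k$. Put $\bA=\bA_+$ outside these intervals. For this single matrix $\bA(t)$, \cP{p} fails. This proves (ii).\qed

\end{document}
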